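\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}}

\title{A Short Proof of the Removal Lemma for Systems of Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The removal lemma for a system $Mx=b$ of $\ell$ linear equations in $p$
unknowns says that when $S\subseteq\{1,\ldots,n\}$ has $o(n^{p-\ell})$
solutions, some $o(n)$ elements of $S$ meet all of them. Green conjectured
the homogeneous case. Shapira, and independently Kr\'al', Serra and Vena,
proved the lemma by encoding the system in a carefully built hypergraph and
applying the hypergraph removal lemma. We give a one-page deduction from the
same tool, with no row reduction, choice of bases or case analysis. The idea
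is to write a random solution as a sum $y^0+y^1+\cdots+y^p$, where $y^0$ is
a random solution and $y^i$ is a random solution of $Mx=0$ whose $i$th entry
is zero.
\end{abstract}

\section{Introduction}\label{intro}

Ruzsa and Szemer\'edi \cite{RuS} discovered that when an $n$-vertex graph has
$o(n^3)$ triangles, some $o(n^2)$ edges meet all of them, and that Roth's
theorem on 3-term arithmetic progressions follows from this fact. Frankl and
R\"odl \cite{FR} showed how the corresponding statement for hypergraphs would
give Szemer\'edi's theorem. That statement, the hypergraph removal lemma, was
proved by Gowers \cite{Gowers} and by Nagle, R\"odl, Schacht and Skokan
\cite{NRS,RS}, and afterwards by Tao \cite{Tao}.

This paper concerns the passage from hypergraphs to arbitrary linear systems.
Write $[n]=\{1,\ldots,n\}$, and call a set $S$ of integers {\em $(M,b)$-free}
when no vector with entries in $S$ solves $Mx=b$.

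\begin{definition}[Removal Property]
Let $M\in\mathbb{Z}^{\ell\times p}$ have rank $\ell\ge1$ and let
$b\in\mathbb{Z}^{\ell}$. We say that $Mx=b$ has the {\em removal property} if
to each $\delta>0$ corresponds an $\epsilon=\epsilon(\delta,M,b)>0$ such that,
for all $n$, any $S\subseteq[n]$ with
$|\{x\in S^p: Mx=b\}|\le\epsilon n^{p-\ell}$ has an $(M,b)$-free subset $S'$
with $|S\setminus S'|\le\delta n$.
\end{definition}

Green \cite{Green} proved by Fourier analysis that one homogeneous equation
has this property, and conjectured the same for all homogeneous systems
\cite[Conjecture 9.4]{Green}. Kr\'al', Serra and Vena \cite{KSV1} then derived
the case of one equation from a removal lemma for graphs. The conjecture was
settled by Shapira \cite{Shapira} and, independently, by Kr\'al', Serra and
Vena \cite{KSV2}. Our purpose is to give a much shorter proof of their theorem.

\begin{theo}[Main Result; \cite{Shapira,KSV2}]\label{main}
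The removal property holds for every system $Mx=b$, homogeneous or not.
\end{theo}

Both original proofs quote the hypergraph removal lemma, and the work lies in
finding a hypergraph to which it can be applied. Each brings $M$ to a normal
form, eliminates degenerate equations, and constructs an auxiliary matrix
whose rows and columns satisfy a list of support and independence conditions.
Szegedy \cite{Szegedy} gave a short argument, based on symmetry, that covers
particular systems such as arithmetic progressions. Further constructions
extended the theorem to finite abelian groups, first under a condition on the
minors of $M$ \cite{KSV3} and then in general \cite{Vena}, and to compact
abelian groups, again under a condition on the minors \cite{CSV}.

Our only outside input is also the hypergraph removal lemma. Some deep input
is to be expected, since Theorem \ref{main} implies Szemer\'edi's theorem. What
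we remove is the matrix construction. The hypergraph is defined in one line
from the set of solutions, and the property required of it is checked by a
single translation. The proof gives the finite field theorem of
\cite{Shapira,KSV2}, and its extension to finite abelian groups, at no extra
cost.

Section \ref{overview} states the version for groups, derives Theorem
\ref{main} from it, and explains the idea and its sources. The version for
groups is proved in Section \ref{proof}. Section \ref{concluding} discusses
non-abelian groups and bounds.

\section{Proof Overview}\label{overview}

The only feature of a linear system that we use is that its solutions form a
coset of a subgroup. Subscripts on vectors denote entries, and for
$X\subseteq G^p$ we put $X_i=\{s_i: s\in X\}$. The following statement was
first proved by Vena \cite[Theorem 4]{Vena}; we prove it afresh.

\begin{theo}\label{coset}
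For all $p\ge1$ and $\delta>0$ there is a $\gamma=\gamma(\delta,p)>0$ for which
the following holds. Let $G$ be a finite abelian group, let $X$ be a coset of a
subgroup $V$ of $G^p$, and let $S_1,\ldots,S_p\subseteq G$ satisfy
\[
|X\cap(S_1\times\cdots\times S_p)|\le\gamma|X|\;.
\]
Then there are sets $R_i\subseteq X_i$ with $|R_i|\le\delta|X_i|\le\delta|G|$
such that $X$ is disjoint from
$(S_1\setminus R_1)\times\cdots\times(S_p\setminus R_p)$.
\end{theo}

If $M:G^p\to G^{\ell}$ is a homomorphism and $X=\{x\in G^p:Mx=b\}$ is not empty,
then $X$ is a coset of $\ker M$, and
\begin{equation}\label{size}
|X|=|G|^p/|M(G^p)|\ge|G|^{p-\ell}\;.
\end{equation}
So Theorem \ref{coset} applies whenever $Mx=b$ has at most
$\gamma|G|^{p-\ell}$ solutions with $x_i\in S_i$. When $G$ is the additive
group of a finite field, this is what \cite{Shapira} calls the generalized
removal property, with a constant that depends, as it does there, only on
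$\delta$ and $p$.

We next state the hypergraph removal lemma in its partite form. A subset of a
product $Y_0\times\cdots\times Y_p$ {\em ignores coordinate $i$} if changing
that coordinate of a point never affects whether the point belongs to the
subset. Such a subset amounts to a set of $p$-uniform edges, each having one
vertex in every class other than $Y_i$.

\begin{theo}[Hypergraph Removal Lemma \cite{Gowers,NRS,RS,Tao}]\label{hrl}
For all $p\ge1$ and $\eta>0$ there is a $\rho=\rho(\eta,p)>0$ for which the
following holds. Let $Y=Y_0\times\cdots\times Y_p$ be a product of finite
non-empty sets, with the uniform probability measure. Suppose that
$A_1,\ldots,A_p\subseteq Y$, that $A_i$ ignores coordinate $i$, and that
$\Pr[A_1\cap\cdots\cap A_p]\le\rho$. Then there are
$B_1,\ldots,B_p\subseteq Y$ such that $B_i$ ignores coordinate $i$,
$\Pr[B_i]\le\eta$, and
\[
A_1\cap\cdots\cap A_p\subseteq B_1\cup\cdots\cup B_p\;.
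\]
\end{theo}

This is \cite[Theorem 1.13]{Tao} for the hypergraph on $J=\{0,\ldots,p\}$ with
edges $e=J\setminus\{i\}$, $1\le i\le p$; our $B_i$ is the set
$E_e\setminus E'_e$ of that theorem.\footnote{The freedom to use classes of
different sizes is only a convenience. In Section \ref{proof} one may replace
$V_i$ by $V_i\times[\,|V|/|V_i|\,]$ and disregard the second component. All
classes then have size $|V|$, and the colored removal lemma \cite{AT} quoted in
\cite{Shapira,KSV2} serves equally well.}

Theorem \ref{main} follows from Theorem \ref{coset} by the usual embedding of
$[n]$ in a cyclic group.

\paragraph{Proof of Theorem \ref{main}:}
Let $c=\max_j\sum_i|M_{j,i}|\ge1$ and $\epsilon=\gamma(\delta/(cp),p)$. Suppose
that $S\subseteq[n]$ has at most $\epsilon n^{p-\ell}$ solutions. We may assume
that it has at least one, say $z$. Put $N=cn$ and regard $[n]$ as a subset of
$G=\mathbb{Z}/N\mathbb{Z}$. For $x\in[n]^p$, each entry of $Mx-b=M(x-z)$ has
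absolute value less than $N$. Hence $x$ solves the system over $\mathbb{Z}$
exactly when it lies in the set $X\subseteq G^p$ of solutions modulo $N$. By
(\ref{size}),
\[
|X\cap S^p|\le\epsilon n^{p-\ell}\le\epsilon N^{p-\ell}\le\epsilon|X|\;.
\]
Theorem \ref{coset}, with every $S_i$ equal to $S$, gives sets $R_i$ of size at
most $\delta N/(cp)=\delta n/p$ such that
$S\setminus(R_1\cup\cdots\cup R_p)$ is $(M,b)$-free. \qed

\subsection{Overview of the Proof of Theorem \ref{coset}}

To use Theorem \ref{hrl}, we want to generate a uniformly random solution $x$
from independent variables $y^0,\ldots,y^p$ so that two things hold for each
$i\in[p]$. First, the variables other than $y^i$ should determine $x_i$. This
makes the condition $x_i\in S_i$ a set of edges. Second, they should reveal
nothing about $x$ except $x_i$. This lets us convert deleted edges into deleted
elements of $S_i$.

In \cite{Shapira,KSV2} every vertex class is a copy of the field, and the second
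requirement is met by arranging that the copies of the small hypergraph lying
over one solution are edge disjoint. This is what the auxiliary matrices are
for. (The framework of \cite{Vena} already asks for an even distribution of
copies instead.) We let $y^i$ range over {\em all} solutions of the homogeneous
system with $i$th entry zero, and add the variables up. Adding $y^i$ leaves
$x_i$ alone and randomizes everything else about $x$, so both requirements hold
automatically. The extra summand $y^0$ makes $x$ uniform on $X$. It takes care
of the right-hand side $b$, and of degenerate systems such as $x_1=x_2$, where
all the other summands vanish.

The closest precedent is the standard encoding of $p$-term progressions, which
goes back to \cite{FR,Solymosi}; see \cite[Example 2]{Szegedy}. A progression
whose $j$th term vanishes has $i$th term $(j-i)a_j$ for some $a_j\in G$. Our sum
is therefore $x_i=y^0_i+\sum_j(j-i)a_j$, which apart from $y^0$ is that encoding.
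Our observation is that, read without coordinates, it works for every system.
Adding redundant variables in directions on which some of the linear forms
vanish is also the device behind the normal forms of Green and Tao \cite{GT}.
The last step of the proof, which deletes an element when a $1/p$ fraction of
its edges have been deleted, is taken from \cite{KSV1,Shapira,KSV2}, and is an
instance of Szegedy's averaging over symmetries \cite{Szegedy}.

\section{Proof of Theorem \ref{coset}}\label{proof}

Take $\gamma=\rho(\delta/p,p)$ from Theorem \ref{hrl}, and define
\[
V_i=\{v\in V: v_i=0\}\;,\qquad Y=X\times V_1\times\cdots\times V_p\;.
\]
Choose $(y^0,y^1,\ldots,y^p)\in Y$ uniformly at random and put
\[
x=y^0+y^1+\cdots+y^p\;.
\]
For any fixed $y^1,\ldots,y^p$ the map $y^0\mapsto x$ permutes $X$, so $x$ is
uniform on $X$. The elements of $X$ with a given $i$th entry $t\in X_i$ form a
coset of $V_i$, so $x_i$ is uniform on $X_i$.

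\begin{claim}\label{key}
If $i\in[p]$ and $B\subseteq Y$ ignores coordinate $i$, then for every $s\in X$,
\[
\Pr[B\mid x=s]=\Pr[B\mid x_i=s_i]\;.
\]
\end{claim}

\paragraph{Proof:}
Let $s'\in X$ have $s'_i=s_i$. Then $s'-s\in V_i$, so adding $s'-s$ to $y^i$ is
a permutation of $Y$. It maps the event $x=s$ onto the event $x=s'$, and it maps
$B$ onto itself. Hence $\Pr[B\mid x=s']=\Pr[B\mid x=s]$. Averaging over all such
$s'$ gives the claim. \qed

\bigskip

For $i\in[p]$ let $A_i\subseteq Y$ be the event $x_i\in S_i$. It ignores
coordinate $i$, because the $i$th entry of $y^i$ is always zero. Since $x$ is
uniform on $X$, the hypothesis of the theorem says that
$\Pr[A_1\cap\cdots\cap A_p]\le\gamma$. Let $B_1,\ldots,B_p$ be the sets given by
Theorem \ref{hrl} with $\eta=\delta/p$, and put
\[
R_i=\{t\in X_i:\ \Pr[B_i\mid x_i=t]\ge1/p\}\;.
\]
Since $x_i$ is uniform on $X_i$,
\[
\frac{\delta}{p}\ \ge\ \Pr[B_i]\ \ge\ \frac1p\cdot\frac{|R_i|}{|X_i|}\;,
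\]
and so $|R_i|\le\delta|X_i|$.

Finally, let $s\in X\cap(S_1\times\cdots\times S_p)$. The event $x=s$ is
contained in $A_1\cap\cdots\cap A_p$, and therefore in $B_1\cup\cdots\cup B_p$.
Thus $\Pr[B_i\mid x=s]\ge1/p$ for some $i$, and Claim \ref{key} gives
$s_i\in R_i$. So no element of $X$ lies in
$(S_1\setminus R_1)\times\cdots\times(S_p\setminus R_p)$. \qed

\section{Concluding Remarks and Open Problems}\label{concluding}

\begin{itemize}

\item Theorem \ref{coset} holds for every finite group $G$, abelian or not, with
the same $\gamma$. Let $X$ be a left coset of $V$, and put
$V_i=\{v\in V:v_i=1\}$ and $x=y^0y^1\cdots y^p$. Only the permutation in Claim
\ref{key} has to be changed. Replace $y^i$ by $y^i\,w\,s^{-1}s'\,w^{-1}$, where
$w=y^{i+1}\cdots y^p$. As $s^{-1}s'\in V_i$ and $V_i$ is normal in $V$, this is
a permutation of $Y$ that changes only coordinate $i$, and it turns $x$ into
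$xs^{-1}s'$. Shapira \cite{Shapira} asked about systems of equations over
arbitrary groups. This remark does not answer that question, because the
solutions of an equation such as $x_1x_2x_3=1$ need not form a coset.

\item The proof does not improve the dependence of $\epsilon$ on $\delta$. Our
hypergraph is $p$-uniform, compared with uniformity $O(p^2)$ in \cite{Shapira}
and $\ell+1$ in \cite{KSV2}. For systems with few equations the longer
construction of \cite{KSV2} therefore needs a weaker case of the hypergraph
removal lemma. Fox \cite{Fox} raised the problem of proving Theorem \ref{main}
with no regularity lemma at all. Such a proof might give far better bounds.

\end{itemize}

\begin{thebibliography}{99}

\bibitem{AT} T. Austin and T. Tao, Testability and repair of hereditary
hypergraph properties, Random Structures Algorithms 36 (2010), 373--463.

\bibitem{CSV} P. Candela, B. Szegedy and L. Vena, On linear configurations in
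subsets of compact abelian groups, and invariant measurable hypergraphs,
arXiv:1408.6753.

\bibitem{Fox} J. Fox, A new proof of the graph removal lemma, Ann. of Math. 174
(2011), 561--579.

\bibitem{FR} P. Frankl and V. R\"odl, Extremal problems on set systems, Random
Structures Algorithms 20 (2002), 131--164.

\bibitem{Gowers} W. T. Gowers, Hypergraph regularity and the multidimensional
Szemer\'edi theorem, Ann. of Math. 166 (2007), 897--946.

\bibitem{Green} B. Green, A Szemer\'edi-type regularity lemma in abelian groups,
with applications, Geom. Funct. Anal. 15 (2005), 340--376.

\bibitem{GT} B. Green and T. Tao, Linear equations in primes, Ann. of Math. 171
(2010), 1753--1850.

\bibitem{KSV1} D. Kr\'al', O. Serra and L. Vena, A combinatorial proof of the
removal lemma for groups, J. Combin. Theory Ser. A 116 (2009), 971--978.

\bibitem{KSV2} D. Kr\'al', O. Serra and L. Vena, A removal lemma for systems of
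linear equations over finite fields, Israel J. Math. 187 (2012), 193--207;
arXiv:0809.1846.

\bibitem{KSV3} D. Kr\'al', O. Serra and L. Vena, On the removal lemma for linear
systems over abelian groups, European J. Combin. 34 (2013), 248--259.

\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, The counting lemma for regular
$k$-uniform hypergraphs, Random Structures Algorithms 28 (2006), 113--179.

\bibitem{RS} V. R\"odl and J. Skokan, Regularity lemma for $k$-uniform
hypergraphs, Random Structures Algorithms 25 (2004), 1--42.

\bibitem{RuS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points
carrying three triangles, in Combinatorics (Keszthely, 1976), Vol. II, Colloq.
Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

\bibitem{Shapira} A. Shapira, A proof of Green's conjecture regarding the
removal properties of sets of linear equations, J. London Math. Soc. 81 (2010),
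355--373; arXiv:0807.4901.

\bibitem{Solymosi} J. Solymosi, A note on a question of Erd\H{o}s and Graham,
Combin. Probab. Comput. 13 (2004), 263--267.

\bibitem{Szegedy} B. Szegedy, The symmetry preserving removal lemma, Proc. Amer.
Math. Soc. 138 (2010), 405--408; arXiv:0809.2626.

\bibitem{Tao} T. Tao, A variant of the hypergraph removal lemma, J. Combin.
Theory Ser. A 113 (2006), 1257--1280; arXiv:math/0503572.

\bibitem{Vena} L. Vena, On the removal lemma for linear configurations in finite
abelian groups, arXiv:1505.02280.

\end{thebibliography}

\end{document}
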